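# A characterisation of quantum conditional entropies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum conditional entropy is a normalised, additive function of bipartite states that is invariant under embeddings and monotone under conditionally mixing channels. The classical solutions of these axioms were recently determined by Rubboli, Haapasalo and Tomamichel. We determine the quantum solutions on all states of full rank, without any continuity assumption. They are exactly the averages of an explicit family of single-copy quantities and its pointwise limits. The family is generated from the state by partial traces, factorisation of matrices and complex interpolation of norms. For upper semicontinuous entropies the representation extends to all states. The main step is a large-sample theorem: the same family gives the asymptotic cost of converting one full-rank bipartite state exactly into another.

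## I. Introduction

Every additive measure of uncertainty that grows under mixing is an average of Rényi entropies $H_\alpha$ [1]. Rubboli, Haapasalo and Tomamichel [2] extended this statement to classical side information. They proved that every conditional entropy is an average of admissible members of the family
$$H_{t,\tau}(X|Y)=\frac1t\log\sum_yP(y)\exp\Big(t\int H_\alpha(X|Y=y)\,d\tau(\alpha)\Big)\tag{1}$$
and of their limits.

In quantum cryptography and thermodynamics the side information is a quantum system. Conditional entropy can then be negative, and one classical quantity has many inequivalent extensions [3], [4]. The axioms for this setting are due to Gour, Wilde, Brandsen and Geng [5]. A channel $\mathcal N$ from $AB$ to $AB'$ is *conditionally mixing* if there is a channel $\mathcal N_B$ from $B$ to $B'$ with
$$\operatorname{Tr}_A\circ\,\mathcal N=\mathcal N_B\circ\operatorname{Tr}_A,\qquad \mathcal N(1_A\otimes y)=1_A\otimes\mathcal N_B(y)\quad\text{for all }y.$$
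Thus no information passes from $A$ to the observer, and a uniform, uncorrelated $A$ stays so. Let $\pi$ be the maximally mixed qubit with trivial side information. Logarithms are natural.

**Definition I.1.** A *quantum conditional entropy* is a real function $\mathbb H$ of finite-dimensional states $\rho_{AB}$ with the following properties.

1. **Invariance.** Isometries on $A$ and on $B$ do not change $\mathbb H$.
2. **Monotonicity.** $\mathbb H(\rho)\le\mathbb H(\mathcal N(\rho))$ for every conditionally mixing $\mathcal N$.
3. **Additivity.** $\mathbb H(\rho\otimes\sigma)=\mathbb H(\rho)+\mathbb H(\sigma)$.
4. **Normalisation.** $\mathbb H(\pi)=\log2$.

We construct a class of norms $\nu$, each computed from one copy of $\rho$ and carrying a weight $w$, and form the *interpolation entropies*
$$\tfrac1w\log\nu(1_B),\qquad-\tfrac1w\log\nu^*(\rho_B),\qquad-\tfrac1w\log\nu^*(\rho_{AB}).$$
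Let $\mathcal H$ be their pointwise closure. Our main result, Theorem VII.1, is that on full-rank states the quantum conditional entropies are exactly the functions
$$\mathbb H(\rho)=\int_{\mathcal H}H(\rho)\,d\mu(H),$$
where $\mu$ is a probability measure. It rests on Theorem VI.4. There we show that the entropy per copy needed to turn $\rho^{\otimes n}$ exactly into $\sigma^{\otimes n}$ tends to $\max_{H\in\mathcal H}[H(\rho)-H(\sigma)]$. The representation extends to singular states if $\mathbb H$ is upper semicontinuous. We do not determine the values at singular states otherwise.

The closest quantum result is Roy's characterisation of additive Rényi divergences of faithful states [6], which also reports overlapping work of Zeng. We take from [6] the idea of generating additive monotones by complex interpolation on a circle, but use none of its theorems. Large-sample results for a special class of pairs of states appear in [7], and costs of preparation and erasure with quantum side information in [8]. Side information brings a difficulty that divergences do not have. The channel must agree exactly with a second, unknown channel $\mathcal N_B$, and its cost is measured relative to that channel.

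We therefore do not compute the spectrum of a semiring as in [2]. We construct the channels directly. The entropy inequalities yield two plurisubharmonic (psh) functions, defined as envelopes over analytic discs in the spirit of Poletsky [9]. We regularise them by gluing with maxima, following Richberg [10], and turn them into polynomials by Cartan's Theorem B, in a manner similar to Bost [11]. A theorem of Catlin and D'Angelo [12] then shows that powers of these polynomials are completely positive maps.

Section II defines the conversion cost and Section III the interpolation entropies. Sections IV and V construct and regularise the potentials. Section VI proves the large-sample theorem, and Section VII derives the characterisation and gives examples. A smoothing result is proved in the Appendix.

## II. Quantum conditional majorization

For states $\rho_{AB}$ and $\sigma_{A'B'}$, write $M,N,M',N'$ for the matrix algebras of $AB$, $B$, $A'B'$, $B'$. We write $\rho\succeq\sigma$ if, after local isometric embeddings, a conditionally mixing channel maps $\rho$ to $\sigma$. This relation respects tensor products. It is transitive because such a channel extends to larger systems: send added dimensions of $B$ to a fixed state, measure whether $A$ lies in its added dimensions, and if so apply only $\mathcal N_B$.

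**Definition II.1.** A *conversion* from $\rho$ to $\sigma$ of *cost* $\lambda$ is a pair of unital completely positive (CP) maps $\Phi:M'\to M$ and $\phi:N'\to N$ such that
$$\Phi(1\otimes b)=1\otimes\phi(b),\qquad\operatorname{Tr}\rho\,\Phi(X)=\operatorname{Tr}\sigma X,\qquad\lambda\,\phi\circ\operatorname{Tr}_{A'}-\operatorname{Tr}_A\circ\,\Phi\ \text{ is CP}.$$

The replacement map $\Phi(X)=\operatorname{Tr}(\sigma X)1$ has finite cost, and every cost is at least $|A|/|A'|$. Costs multiply under tensor products. Writing $\lambda(\rho,\sigma)$ for the least cost, the limit
$$W(\rho,\sigma)=\lim_{n\to\infty}\tfrac1n\log\lambda(\rho^{\otimes n},\sigma^{\otimes n})$$
therefore exists and is finite. Preparing $\pi$ costs $1/2$ and discarding it costs $2$.

**Lemma II.2.** *If $\lambda(\rho,\sigma)\le1$, then $\rho\succeq\sigma$. The converse holds for full-rank states. Every quantum conditional entropy satisfies $\mathbb H(\rho)-\mathbb H(\sigma)\le W(\rho,\sigma)$.*

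*Proof.* Let $\mathcal N,\mathcal N_B$ be the adjoints of a conversion of cost one. Then $\mathcal D(y)=1_{A'}\otimes\mathcal N_B(y)-\mathcal N(1_A\otimes y)$ is CP. Enlarge the input to $A\oplus A'$ and the output to $A'\oplus A$, and measure the summand of the input. On the first summand apply $\mathcal N$. On the second apply
$$Y\mapsto|A'|^{-1}\big[\mathcal D(y)\oplus(1_A\otimes\mathcal N_B(y))\big],\qquad y=\operatorname{Tr}_{A'}Y.$$
Both branches have marginal $\mathcal N_B$, and $1\otimes y$ is mapped to $1\otimes\mathcal N_B(y)$. Hence $\rho\succeq\sigma$.

Conversely, if $\rho$ has full rank, a channel witnessing $\rho\succeq\sigma$ maps $M$ into $M'$. Restrict it to $M$. The map $\mathcal D$ is then the compression to $A'B'$ of $y\mapsto\mathcal N((1-1_A)\otimes y)$, which is CP.

Finally, adjoin $\lceil\log_2\lambda\rceil$ copies of $\pi$ to the target, or the opposite number to the source if this integer is negative. This gives $\mathbb H(\rho)-\mathbb H(\sigma)\le\log\lambda(\rho,\sigma)+\log2$. Apply this to tensor powers. ∎

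## III. The interpolation entropies

### A. Formulas

From now on states have full rank unless stated otherwise. Dual norms refer to the pairing $\operatorname{Tr}XY$. A *gauge* is a nondecreasing sublinear function $p$ on the positive cone of $M$ that vanishes only at $0$. Its dual is $p^*(Y)=\max\{\operatorname{Tr}PY:P\ge0,\ p(P)\le1\}$. Let $m$ be normalised arc length on the unit circle.

**Definition III.1.** A *formula* is a finite expression built by the rules below. Evaluated on $\rho$, it gives a norm on $M$, a norm on $N$, or a gauge. Its *weight* $w\ge0$ does not depend on $\rho$.

1. **Atoms.** The operator norm on $N$ and the gauge $P\mapsto\operatorname{Tr}\rho P$ have weight $0$.
2. **Restriction.** A norm $\nu$ on $M$ gives the norm $b\mapsto\nu(1\otimes b)$ on $N$, with the same weight.
3. **Interpolation.** Partition the circle into arcs $I_1,\dots,I_k$. Norms $\nu_1,\dots,\nu_k$ on the same algebra give
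$$\nu(X)=\inf_{F(0)=X}\exp\sum_j\int_{I_j}\log\nu_j(F)\,dm,$$
where $F$ is bounded and holomorphic on the disc. The weight is $\sum_jm(I_j)w_j$.
4. **Factorisation.** Gauges $p,q$ give a norm on $M$, with the mean of their weights:
$$[p,q](X)=\inf\Big\{\sqrt{p(P)q(Q)}:\begin{pmatrix}P&X\\X^\dagger&Q\end{pmatrix}\ge0\Big\}.$$
5. **Domination.** Let $\nu$ be a norm formula with $\nu(X^\dagger)=\nu(X)$ for all states. If it is on $M$, it gives the gauge $\nu^+(P)=\inf\{\nu(X):X\ge P\}$. If it is on $N$, it gives
$$\nu^\uparrow(P)=\inf\{\nu(b):1\otimes b\ge P\},\qquad\nu^\downarrow(P)=\inf\{\nu(b):b\ge\operatorname{Tr}_AP\}.$$
The weight of $\nu^\downarrow$ is $w+1$. The other two keep the weight $w$.

**Lemma III.2.** *The dual of a restriction is $y\mapsto\inf\{\nu^*(Y):\operatorname{Tr}_AY=y\}$. The dual of an interpolation is the interpolation of the duals on the same arcs. Moreover,*
$$[p,q]^*=[q^*,p^*],\qquad(\nu^+)^*=(\nu^*)^+,\qquad(\nu^\uparrow)^*=(\nu^*)^\downarrow,\qquad(\nu^\downarrow)^*=(\nu^*)^\uparrow.$$

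*Proof.* The first claim is Hahn–Banach. The second is the duality theorem for interpolation families [13], which also shows that rule 3 defines a norm. For fixed $P,Q$, the maximum of $|\operatorname{Tr}XY|$ over the $X$ allowed in rule 4 is
$$\|Q^{1/2}YP^{1/2}\|_1=\inf\Big\{\tfrac12(\operatorname{Tr}PP'+\operatorname{Tr}QQ'):\begin{pmatrix}Q'&Y\\Y^\dagger&P'\end{pmatrix}\ge0\Big\}.$$
Maximise over the unit balls of $p$ and $q$ and apply the minimax theorem. The last three identities follow from the minimax theorem in the same way. Here the self-adjointness of $\nu$ lets us compute $\nu^*$ of a Hermitian matrix using only Hermitian matrices. ∎

The function $\bar\nu(X)=\nu(X^\dagger)$ is again a formula of the same weight: swap the gauges in rule 4 and reflect the arcs in rule 3. Let $\nu^{\rm s}$ interpolate $\nu$ and $\bar\nu$ on the upper and lower half circles. It is self-adjoint and has the weight of $\nu$. Constant functions $F$ show that
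$$\nu^{\rm s}\le\nu\quad\text{and}\quad(\nu^{\rm s})^*\le\nu^*\qquad\text{on Hermitian matrices}.\tag{2}$$

### B. Additivity and monotonicity

**Lemma III.3.** *Every formula satisfies $\nu_{\rho\otimes\sigma}(X\otimes X')=\nu_\rho(X)\nu_\sigma(X')$, and so does its dual.*

*Proof.* The atoms and their duals are multiplicative. Every other formula is an infimum, and so is its dual by Lemma III.2. In each case the tensor product of feasible points is feasible; for rule 4, take a principal submatrix of the product of the two block matrices. By induction, both $\nu$ and $\nu^*$ are submultiplicative. Each of these two inequalities implies the reverse of the other. ∎

**Lemma III.4.** *Let $\Phi,\phi$ be CP maps with $\Phi(1\otimes b)=1\otimes\phi(b)$ and $\phi(1)\le1$. Suppose that, for all $P\ge0$,*
$$\operatorname{Tr}\rho\,\Phi(P)\le\operatorname{Tr}\sigma P,\qquad\operatorname{Tr}_A\Phi(P)\le\lambda\,\phi(\operatorname{Tr}_{A'}P).$$
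*Then every formula of weight $w$ satisfies $\nu_\rho\circ\Phi\le\lambda^w\nu_\sigma$, with $\phi$ in place of $\Phi$ for norms on $N$.*

*Proof.* This is clear for the atoms. In each rule, apply $\Phi$ or $\phi$ to a feasible point for $\sigma$ and use induction. In rule 4 the block matrix stays positive. In $\nu^\downarrow$, the inequality $b\ge\operatorname{Tr}_{A'}P$ gives $\lambda\phi(b)\ge\operatorname{Tr}_A\Phi(P)$, which accounts for the extra unit of weight. ∎

For a conversion of cost $\lambda$, the lemma gives
$$\nu_\rho(1)\le\lambda^w\nu_\sigma(1),\qquad\nu^*_\sigma(\sigma_{B'})\le\lambda^w\nu^*_\rho(\rho_B),\qquad\nu^*_\sigma(\sigma)\le\lambda^w\nu^*_\rho(\rho).\tag{3}$$
The first two concern norms on $N$, and the third concerns norms on $M$.

**Definition III.5.** The *interpolation entropies* are, for norm formulas of weight $w>0$,
$$H^{\rm I}_\nu(\rho)=\tfrac1w\log\nu_\rho(1_B),\qquad H^{\rm II}_\nu(\rho)=-\tfrac1w\log\nu_\rho^*(\rho_B),\qquad H^{\rm III}_\nu(\rho)=-\tfrac1w\log\nu_\rho^*(\rho).$$
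Their closure under pointwise convergence on full-rank states is denoted by $\mathcal H$.

By Lemma III.3 and (3), every $H\in\mathcal H$ is additive and satisfies
$$H(\rho)-H(\sigma)\le W(\rho,\sigma).\tag{4}$$
Comparison with the one-dimensional state gives $H(\pi)=\log2$ and bounds $H(\rho)$ uniformly in $H$. So $\mathcal H$ is compact.

One member will be needed below. Let $p=\|\cdot\|^\downarrow$, so that $p(P)=\|\operatorname{Tr}_AP\|$, and let $\nu$ be the restriction of $[p,p]$. Then $H^{\rm I}_\nu=\log|A|$. Indeed $p(1)=|A|$, while $Q\ge P^{-1}$ forces $\operatorname{Tr}P\operatorname{Tr}Q\ge|A|^2|B|^2$.

## IV. From entropy inequalities to potentials

Until the end of Section VI, fix $\rho,\sigma$, a number $\varepsilon>0$, and a real $c$ such that $H(\rho)\le H(\sigma)+c$ for every interpolation entropy. We shall prove $W(\rho,\sigma)\le c+4\varepsilon$. The assumption says that (3) holds with $\lambda=e^c$ when $w>0$. For $w=0$ it holds by the replacement conversion.

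### A. The envelopes

For $(X,Y)\in M'\times M$ put
$$u(X,Y)=\inf_\nu\big[\log\nu_\sigma(X)+\log\nu_\rho^*(Y)+c\,w(\nu)\big],$$
where $\nu$ runs over norm formulas on $M$. Define $u_B$ on $N'\times N$ in the same way from norm formulas on $N$.

**Lemma IV.1.**

(a) *The functions $u,u_B$ are psh. They satisfy $u(\alpha X,\beta Y)=u(X,Y)+\log|\alpha\beta|$ and $u\le\log(|X||Y|)+C$, and likewise for $u_B$.*

(b) *If $\left(\begin{smallmatrix}P&X\\X^\dagger&Q\end{smallmatrix}\right)\ge0$ and $\left(\begin{smallmatrix}Q'&Y\\Y^\dagger&P'\end{smallmatrix}\right)\ge0$, then $2u(X,Y)\le u(P,P')+u(Q,Q')$. The same holds for $u_B$.*

(c) *The following inequalities hold, with equality for positive semidefinite arguments:*
$$u(1\otimes b,Y)\ge u_B(b,\operatorname{Tr}_AY),\qquad u(X,\rho)\ge\log|\operatorname{Tr}\sigma X|,$$
$$u_B(b,\rho_B)\ge\log|\operatorname{Tr}\sigma_{B'}b|,\qquad u_B(1,y)\ge\log|\operatorname{Tr}y|.$$

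(d) *On positive semidefinite arguments, $u$ and $u_B$ are nondecreasing, and*
$$u(X,1\otimes y)\le u_B(\operatorname{Tr}_{A'}X,y)+c,\qquad u_B(b,y)\ge\log(\operatorname{Tr}b\operatorname{Tr}y)-C.$$

*Proof.* (a) Homogeneity and the upper bound are clear, and $u$ is upper semicontinuous as an infimum. Take a small affine disc $(X(\zeta),Y(\zeta))$ on which neither component vanishes, and a continuous function $k>u$ on its boundary. By compactness the circle splits into arcs, on each of which the bracket in the definition of $u$ is below $k$ for a single formula. Interpolating these formulas and using Lemma III.2 gives $u(X(0),Y(0))\le\int k\,dm$. Let $k$ decrease to $u$. The proof for $u_B$ is identical.

(b) On positive pairs, let $R$ be the analogous infimum over gauge formulas. The gauges $(\nu^{\rm s})^+$ and (2) give $R\le u$. Factorisation gives $2u(X,Y)\le R(P,P')+R(Q,Q')$. Taking all blocks equal shows $R=u$, which proves (b) for $u$. The claim for $u_B$ follows from the first relation in (c), applied with $Y=1\otimes y/|A|$.

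(c) The first inequality follows from restriction. For the second, (3) gives
$$|\operatorname{Tr}\sigma X|\le\nu_\sigma(X)\nu^*_\sigma(\sigma)\le e^{cw}\nu_\sigma(X)\nu^*_\rho(\rho).$$
The other two follow from the remaining parts of (3). On positive arguments, the gauges $(\nu^{\rm s})^\uparrow$ reverse the first inequality and the gauge atom reverses the second. These two together reverse the third. The operator norm reverses the fourth.

(d) Gauges and their duals are nondecreasing, so $u=R$ is too, and hence so is $u_B$. The gauges $(\nu^{\rm s})^\downarrow$ give the first inequality. For the second, take $\Phi(X)=\kappa\operatorname{Tr}(X)1$ and $\phi(b)=\kappa|A'|\operatorname{Tr}(b)1$. For small $\kappa>0$, Lemma III.4 applies with $\lambda=|A|/|A'|$. This is at most $e^c$, since $\log|A|$ is an interpolation entropy. Thus $\operatorname{Tr}y\,\phi(b)\le e^{cw}\nu_\sigma(b)\nu_\rho^*(y)$ for every formula. ∎

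### B. Affine coordinates

Put $r(X,Y)=\operatorname{Tr}\sigma X\cdot\operatorname{Tr}Y$ and
$$E=\{(X,Y):\operatorname{Tr}\sigma X=\operatorname{Tr}Y=1\}.$$
We regard $E$ as a complex Euclidean space with origin $(1,\rho)$, whose real points are the Hermitian pairs. Functions on $E$ are identified with functions on $\{r\ne0\}$ that are invariant under rescaling $X$ and $Y$.

The positive semidefinite pairs form a compact convex set $K\subset E$, which contains $0$ in its real interior. Let $t(x)=\min\{\operatorname{dist}(x,K),1\}$. Define $r_B,E_B,K_B,t_B$ likewise on $N'\times N$. The constraints live on
$$L_1=\{X\in1\otimes N'\},\qquad L_2=\{Y=\rho\},\qquad L_B=\{b=1\}\cup\{y=\rho_B\}.$$
Let $\Pi:L_1\to E_B$ be the map $(1\otimes b,Y)\mapsto(b,\operatorname{Tr}_AY)$, and give $E_B$ the quotient norm. Since $0$ is interior to $K$, we have $\operatorname{dist}(\Pi x,K_B)\le C\operatorname{dist}(x,K)$ on $L_1$.

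For $z=(g,v)$ and $z'=(g',v')$ in $M'\times M$, write
$$\langle z,z'\rangle=(g'^\dagger g,\ vv'^\dagger),\qquad\Delta(z,z')=\frac12\log\frac{r\langle z,z\rangle\,r\langle z',z'\rangle}{|r\langle z,z'\rangle|^2}.$$
The function $\Delta$ lives on pairs of points of $\mathcal Z=\mathbb P(M')\times\mathbb P(M)$. Near the diagonal it is comparable to the squared distance.

When $\Delta<\infty$, let $x(z,z')\in E$ be the normalisation of $\langle z,z'\rangle$, and let $x(z)=x(z,z)\in K$. Its components satisfy $\log(|X||Y|)\le\Delta+C$. Exchanging $z$ and $z'$ conjugates $x(z,z')$, so near the diagonal
$$\operatorname{Im}x(z,z')=O(\sqrt\Delta),\qquad\operatorname{Re}x(z,z')=\tfrac12\big(x(z)+x(z')\big)+O(\Delta).\tag{5}$$
For a function $f$ on $E$, put
$$\delta_f(z,z')=f(x(z,z'))-\tfrac12f(x(z))-\tfrac12f(x(z')).$$

Finally, we move away from the boundary of the cones. For $\eta_j=D^{-j}$, with $D$ and $J$ chosen below, define on $E$ and $E_B$
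$$f(x)=\frac1J\sum_{j=1}^Ju\Big(\frac x{1+\eta_j}\Big),\qquad f_B(x)=\frac1J\sum_{j=1}^Ju_B\Big(\frac x{1+\eta_j}\Big).\tag{6}$$

**Lemma IV.2.** *For suitable $D,J$, the functions $f,f_B$ are psh, have the growth bound of Lemma IV.1(a), and satisfy the following.*

(a) *$f\ge f_B\circ\Pi$ on $L_1$, $f\ge0$ on $L_2$, and $f_B\ge0$ on $L_B$.*

(b) *$\delta_f\le\Delta$.*

(c) *$f(x+i\xi)\le f(x)+C|\xi|^2$ for real $x$ near $K$ and real $\xi$, and likewise for $f_B$.*

(d) *$(\log r+f)(X,1\otimes y)\le(\log r_B+f_B)(\operatorname{Tr}_{A'}X,y)+c+\varepsilon$ for nonzero $X,y\ge0$.*

*Proof.* The dilations preserve $L_1,L_2,L_B$, which gives (a). They are induced by the CP maps
$$S_\eta X=X+\eta\operatorname{Tr}(\sigma X)1,\qquad T_\eta Y=Y+\eta\operatorname{Tr}(Y)\rho,$$
which multiply $r$ by $(1+\eta)^2$. So (b) follows from Lemma IV.1(b).

The dilations map a real neighbourhood of $K$ into a compact set of positive definite pairs. For $X$ in such a set and Hermitian $\xi$, the block matrix with diagonal entries $(1+C|\xi|^2)X$ and off-diagonal entries $X\pm i\xi$ is positive. Lemma IV.1(b) now gives (c).

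For (d), put $b=\operatorname{Tr}_{A'}X$ and use the same letters for the corresponding maps on $N'$ and $N$. Since the states have full rank, there is $D>1$ with
$$\operatorname{Tr}_{A'}S_\eta X\le S_{D\eta}b,\qquad T_\eta(1\otimes y)\le1\otimes T_{D\eta}y.$$
By Lemma IV.1(d),
$$u\big(S_{\eta_j}X,T_{\eta_j}(1\otimes y)\big)\le u_B(S_{\eta_{j-1}}b,T_{\eta_{j-1}}y)+c.$$
Average over $j$. Shifting the index back on the right changes the average by at most $C/J$, because $u_B$ is bounded above and below on $K_B$. Take $J$ large. ∎

## V. Regularisation of the potentials

We need potentials that are real parts of holomorphic functions near $K$ and still obey the constraints exactly. The first step takes place at real points and is proved in the Appendix.

**Lemma V.1.** *There are a constant $\Lambda$ and real neighbourhoods of $K$ and $K_B$ with the following property. For every $\eta>0$ there are real-analytic functions $a,a_B$ on these neighbourhoods, within $\eta$ of $f,f_B$, such that:*

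- *$a=a_B\circ\Pi$ on $L_1$, $a=0$ on $L_2$, and $a_B=0$ on $L_B$;*
- *their gradients are bounded by $\Lambda$ and their Hessians are at least $-\Lambda$;*
- *$z\mapsto\log r\langle z,z\rangle+a(x(z))$ is psh.*

The second step extends these functions to complex points. A single gluing leaves an error that is bounded but not small. We confine this error to a thin shell and average over many disjoint shells.

**Proposition V.2.** *There are $\kappa>0$, psh functions $V,V_B$ on $E,E_B$, and holomorphic functions $h,h_B$ near $K,K_B$ that are real at real points, such that:*

1. *$V\le(1-\kappa)\log(|X||Y|)+C$, and likewise for $V_B$;*
2. *$V-\operatorname{Re}h$ is a positive multiple of $t^2$ near $K$, and likewise for $V_B$;*
3. *$h=h_B\circ\Pi$ on $L_1$, $h=0$ on $L_2$, and $h_B=0$ on $L_B$;*
4. *$V\ge V_B\circ\Pi+\kappa t^2$ on $L_1$, $V\ge\kappa t^2$ on $L_2$, and $V_B\ge\kappa t_B^2$ on $L_B$;*
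5. *$\delta_V\le(1-\kappa)\Delta$;*
6. *$|h-f|\le\varepsilon$ on $K$ and $|h_B-f_B|\le\varepsilon$ on $K_B$.*

*Proof.* **Step 1: Gluing at one scale.** Let $s>0$ be small. Constants $C$ will not depend on $s$. Enlarge $\Lambda$ so that it also serves in Lemma IV.2(c), and take $a,a_B$ from Lemma V.1 with $\eta=s^2$. Put $\Lambda_1=2\Lambda+2$ and $\Lambda_2=4(\Lambda_1+1)$. Define the psh function
$$f_s(x)=\max\{f(x+i\xi):\xi\text{ real},\ |\xi|\le s\}-\Lambda_1s^2.$$
It satisfies
$$f_s(x)\le a(\operatorname{Re}x)+2\Lambda|\operatorname{Im}x|^2-s^2\qquad\text{for }\operatorname{Re}x\text{ near }K,\tag{7}$$
$$f_s(x)\ge a(\operatorname{Re}x)-(\Lambda_1+1)s^2\qquad\text{for }t(x)\le s.\tag{8}$$

Close to $K$, the function $a$ extends holomorphically. By the Hessian bound, $\operatorname{Re}a(x)\le a(\operatorname{Re}x)+\Lambda|\operatorname{Im}x|^2$ there. Let $\chi$ be a cutoff depending on $t$, equal to $1$ near $K$ and supported in that region and in $\{t<s/2\}$. Set
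$$T=\chi\operatorname{Re}a+(1-\chi)\big(a\circ\operatorname{Re}-\Lambda_2t^2\big).$$
The two functions being combined are $C^{1,1}$, with Levi forms at least $-C$. Their difference is $O(t^2)$ with gradient $O(t)$, where the constants may depend on $a$. Let $\chi$ vary slowly enough as a function of $\log t$. Then the terms containing derivatives of $\chi$ are bounded by $1$, so the Levi form of $T$ is at least $-C$.

Define $U=\max(f_s,T)$ on $\{t<s\}$ and $U=f_s$ elsewhere. By (8), $T\le f_s$ for $s/2\le t\le s$. By (7), $U=\operatorname{Re}a$ near $K$. Hence, for some $s'\in(0,s)$, the function $U$ is psh outside the shell $\{s'\le t\le s\}$, and $U+C|x|^2$ is psh everywhere. Moreover,
$$f_s\le U\le f_s+Cs^2,\qquad U(x)\le a(\operatorname{Re}x)+2\Lambda|\operatorname{Im}x|^2\quad\text{for }\operatorname{Re}x\text{ near }K.\tag{9}$$
We carry out this construction first on $E_B$, obtaining $f_{B,s}$ and $U_B$. We then choose $\chi$ on $E$ with support so small that $U_B\circ\Pi=\operatorname{Re}a$ on $L_1\cap\operatorname{supp}\chi$. We take $s'$ small enough for both constructions.

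**Step 2: The constraints.** We claim that
$$U_B\circ\Pi-U\le C\min(t,s)^2\ \text{ on }L_1,\qquad-U\le C\min(t,s)^2\ \text{ on }L_2,\tag{10}$$
and that both left sides vanish for $t<s'$. The vanishing holds by construction.

On $L_2$ we have $f_s\ge-\Lambda_1s^2$ and $a=0$, which gives the claim. The same argument applies to $-U_B$ on $L_B$, with $t_B$ in place of $t$.

On $L_1$ with $t\ge s$, the choice of the quotient norm gives $U=f_s\ge f_{B,s}\circ\Pi\ge U_B\circ\Pi-Cs^2$. For $t<s$ we use $U\ge T$. Where $\chi=0$, compare $T$ with the second bound in (9) for $U_B$. Where $\chi>0$, we have $U_B\circ\Pi=\operatorname{Re}a$ and $T\ge\operatorname{Re}a-(\Lambda+\Lambda_2)t^2$. This proves (10).

**Step 3: The Cauchy–Schwarz inequality.** For small $\Delta$, relations (5) and (9) and the derivative bounds on $a$ give $\delta_U\le C\Delta$. The growth bound gives $\delta_U\le\Delta+C$ everywhere. Thus $\delta_U\le C\Delta$ always.

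Fix $\varepsilon_1,\Delta_1>0$. If $s$ is small, then $\delta_U\le(1+\varepsilon_1)\Delta$ whenever $\Delta\ge\Delta_1$. For large $\Delta$ this follows from $\delta_U\le\Delta+C$. On the remaining compact set it follows from $\delta_f\le\Delta$ and Dini's argument, because the upper semicontinuous functions $f_s+\Lambda_1s^2$ decrease to $f$.

The same inequality holds for $\Delta$ below some positive threshold depending on $s$. Indeed, there $U=\operatorname{Re}a$, and the quadratic Taylor term of $2(\Delta-\delta_U)$ on the diagonal is the Levi form of $\log r\langle z,z\rangle+a(x(z))$. This form is nonnegative.

**Step 4: Averaging.** Choose scales $s_1,\dots,s_n$ successively, with $s_{j+1}<s_j'/2$. Choose them also so that the ranges of $\Delta$ in which $\delta_{U_j}\le(1+\varepsilon_1)\Delta$ may fail are disjoint. Let $\bar U,\bar U_B,\bar a,\bar a_B$ be the averages over $j$. Then:

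- $\bar U$ is psh for $t>s_1$, and $\bar U+(C/n)|x|^2$ is psh everywhere, and likewise for $\bar U_B$;
- the averages of the left sides of (10) are at most $(C/n)t^2$, and likewise on $L_B$;
- $\delta_{\bar U}\le(1+\varepsilon_1+C/n)\Delta$.

To absorb these errors we add a fixed psh function $\varrho$. On each of the two factors of $E$, take
$$\max\{\gamma\operatorname{dist}(x,K)^2,\ \log|x|-C_0\}\quad\text{for }|x|\le e^{C_0+1},\qquad\log|x|-C_0\quad\text{otherwise},$$
where $K$ denotes the corresponding factor, $C_0$ is large and $\gamma$ is small. Let $\varrho$ be the sum of these two functions. It equals $\gamma t^2$ near $K$, where it is strictly psh, and it is comparable to $\log(1+\operatorname{dist}(x,K)^2)$ everywhere. Hence $\delta_\varrho\le C\Delta$. The analogous function on $E_B$ satisfies $\varrho_B\circ\Pi\le C\varrho$.

Finally, put
$$V=(1-\theta)\bar U+\theta_1\varrho,\qquad V_B=(1-\theta)\bar U_B+\theta_2\varrho_B,\qquad h=(1-\theta)\bar a,\qquad h_B=(1-\theta)\bar a_B.$$
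Choose $\theta$ small, then $\theta_1\ll\theta$, then $\theta_2\ll\theta_1$, and then $\varepsilon_1,1/n,s_1\ll\theta_2$. The three estimates above give plurisubharmonicity and items 4 and 5. The other items are immediate. ∎

## VI. Large-sample conditional majorization

### A. From potentials to polynomials

We use two standard facts about a pseudoconvex open subset of $\mathbb C^d$ [14]. The first Cousin problem is solvable on it, and holomorphic functions on a closed analytic subset extend to it.

**Lemma VI.1.** *For all large $n$ there are polynomials $F$ on $M'\times M$ and $G$ on $N'\times N$, of bidegree $(n,n)$ and real on Hermitian pairs, such that:*

(a) *$F(1\otimes b,Y)=G(b,\operatorname{Tr}_AY)$, $F(X,\rho)=(\operatorname{Tr}\sigma X)^n$, and $G(1,y)=(\operatorname{Tr}y)^n$;*

(b) *$F\langle z,z\rangle>0$, the function $\log F\langle z,z\rangle$ is strictly psh on $\mathcal Z$, and $|F\langle z,z'\rangle|^2<F\langle z,z\rangle F\langle z',z'\rangle$ for distinct points of $\mathcal Z$;*

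(c) *$F(X,1\otimes y)<e^{n(c+4\varepsilon)}G(\operatorname{Tr}_{A'}X,y)$ for nonzero $X,y\ge0$.*

*Proof.* We refer to the items of Proposition V.2. By item 1, the function $\mathcal V=\log|r|+V$, set equal to $-\infty$ on $\{r=0\}$, is psh on $M'\times M$. Let $\psi=re^h$ on the open cone $\mathcal U$ over a small neighbourhood $\{t<t_0\}$ of $K$. Define $\mathcal V_B,\psi_B,\mathcal U_B$ likewise. We now write $L_1,L_2,L_B$ for the corresponding linear subspaces, or union of subspaces, and arrange $\Pi(\mathcal U\cap L_1)\subset\mathcal U_B$.

For small $\beta>0$, consider the pseudoconvex sets $\Omega=\{\mathcal V<\beta\}$ and $\Omega_B=\{\mathcal V_B<\beta\}$. On $\Sigma=\Omega\cap\mathcal U\cap\{\psi=1\}$ we have $V-\operatorname{Re}h<\beta$, so $t\le t_0/2$ by item 2. Thus $\Sigma$ is closed in $\Omega$. The Cousin problem gives a meromorphic function $\mathbf F$ on $\Omega$ that is holomorphic off $\Sigma$, with $\mathbf F-(1-\psi)^{-1}$ holomorphic on $\Omega\cap\mathcal U$. In the same way we obtain $\Sigma_B$ and $\mathbf G$.

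By item 4, a point of $\Omega_B\cap L_B$ with $r_B=1$ has $\kappa t_B^2<\beta$. It therefore lies in $\mathcal U_B$, where $\psi_B=r_B$ on $L_B$. So $\mathbf G-(1-r_B)^{-1}$ is holomorphic on $\Omega_B\cap L_B$. Subtracting an extension of it, we may assume $\mathbf G=(1-r_B)^{-1}$ there.

Likewise, $\mathbf F-(1-r)^{-1}$ is holomorphic on $\Omega\cap L_2$. Item 4 also shows that $\Pi$ maps $\Omega\cap L_1$ into $\Omega_B$, and that a point mapped into $\Sigma_B$ has $\kappa t^2<\beta$. By item 3, $\mathbf F-\mathbf G\circ\Pi$ is therefore holomorphic on $\Omega\cap L_1$. These two differences agree on $L_1\cap L_2$, so they define a holomorphic function on the union. Subtracting an extension, we obtain $\mathbf F=\mathbf G\circ\Pi$ on $L_1$ and $\mathbf F=(1-r)^{-1}$ on $L_2$.

Let $F,G$ be the parts of bidegree $(n,n)$ of the Taylor series of $\mathbf F,\mathbf G$ at $0$. They satisfy (a). Apply Cauchy's estimates on the bidiscs $\{(\zeta_1X,\zeta_2Y):|\zeta_1|,|\zeta_2|\le1\}$. They show that, uniformly in $n$,

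- $F$ is bounded on compact subsets of $\{\mathcal V<0\}$;
- $F-\psi^n$ is bounded on compact subsets of $\Omega\cap\mathcal U$.

Rescaling so that $|\psi|=e^{\beta/2}$, the second bound gives
$$F/\psi^n=1+O(e^{-n\beta/2})\tag{11}$$
on a fixed complex neighbourhood of $K$. Together with Lemma IV.2(d) and item 6, this proves (c). All these estimates survive replacing $F$ by the mean of $F$ and $\overline{F(X^\dagger,Y^\dagger)}$, and likewise for $G$. So we may assume both are real on Hermitian pairs.

For (b), normalise $\psi\langle z,z\rangle=\psi\langle z',z'\rangle=1$. Item 5 reads $\mathcal V\langle z,z'\rangle\le-\kappa\Delta$. Fix a small $\Delta_0>0$. For $\Delta\ge\Delta_0$, the first bound above gives $|F\langle z,z'\rangle|\le Ce^{-n\kappa\Delta_0/2}$, while $F\langle z,z\rangle\to1$. For $\Delta\le\Delta_0$, we have $\log|\psi\langle z,z'\rangle|\le-\kappa\Delta$. By (11), $\log(F/\psi^n)$ tends to zero in $C^2$ near $K$, so by (5) it contributes only $o(1)\Delta$. Hence
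$$\frac{|F\langle z,z'\rangle|^2}{F\langle z,z\rangle F\langle z',z'\rangle}\le e^{-n\kappa\Delta}$$
for large $n$. This also gives strict plurisubharmonicity. ∎

### B. From polynomials to channels

A *kernel* on a product of two projective spaces is a Hermitian polynomial $k(z,z')$ that is bihomogeneous and holomorphic in $z$ and antiholomorphic in $z'$. We write $k\succcurlyeq0$ if its coefficient matrix is positive semidefinite. Products of such kernels are again $\succcurlyeq0$. The following result is [12, Theorem 1], in the form recalled in [15], specialised to these manifolds.

**Theorem VI.2 (Catlin–D'Angelo).** *Let $k,l$ be kernels that are positive on the diagonal. Suppose that $\log k(z,z)$ is strictly psh and that $|k(z,z')|^2<k(z,z)k(z',z')$ for distinct points. Then the coefficient matrix of $k^ml$ is positive definite for all large $m$.*

A polynomial $F$ of bidegree $(n,n)$ on a pair of matrix algebras determines a linear map $\Phi_F$ between their $n$-th tensor powers by
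$$\operatorname{Tr}\big[Y^{\otimes n}\Phi_F(X^{\otimes n})\big]=F(X,Y).$$
Here we require that $\Phi_F$ first averages its input over permutations of the copies and has permutation-invariant output.

**Lemma VI.3.** *The map $\Phi_F$ is CP if and only if $F\langle z,z'\rangle\succcurlyeq0$.*

*Proof.* The kernel equals
$$\operatorname{Tr}\big[(v'^{\otimes n})^\dagger\,\Phi_F\big((g'^{\otimes n})^\dagger g^{\otimes n}\big)\,v^{\otimes n}\big].$$
Tensor powers span the permutation-invariant subalgebras. So positivity of the kernel is precisely complete positivity of $\Phi_F$ between these subalgebras, with the target acting on itself by left multiplication. Averaging over permutations is CP. ∎

**Theorem VI.4 (Large-sample conditional majorization).** *For full-rank states $\rho_{AB}$ and $\sigma_{A'B'}$,*
$$W(\rho,\sigma)=\sup_H\big[H(\rho)-H(\sigma)\big],$$
*where $H$ runs over the interpolation entropies. In particular, if $H(\rho)<H(\sigma)$ for all $H\in\mathcal H$, then $\rho^{\otimes n}\succeq\sigma^{\otimes n}$ for all large $n$. Conversely, this relation for a single $n$ implies $H(\rho)\le H(\sigma)$ for all $H\in\mathcal H$.*

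*Proof.* One inequality is (4). For the other, let $c$ be the supremum and take $F,G$ from Lemma VI.1. By Theorem VI.2, $F^d\langle z,z'\rangle\succcurlyeq0$ for large $d$. Put
$$F_1=F^dr,\qquad G_1=G^dr_B,\qquad n_1=nd+1,\qquad\lambda_1=e^{n_1(c+4\varepsilon)}.$$
By Lemmas VI.1(a) and VI.3, every power $(F_1^j,G_1^j)$ defines a conversion from $\rho^{\otimes n_1j}$ to $\sigma^{\otimes n_1j}$. It remains to bound the cost.

On $\mathbb P(M')\times\mathbb P(N)$, consider the kernels
$$k(z,z')=G_1\big(\operatorname{Tr}_{A'}(g'^\dagger g),\,vv'^\dagger\big),\qquad l(z,z')=F_1\big(g'^\dagger g,\,1\otimes vv'^\dagger\big).$$
Their $j$-th powers represent the maps $\phi\circ\operatorname{Tr}_{A'}$ and $\operatorname{Tr}_A\circ\,\Phi$ of the $j$-th conversion. Both kernels are $\succcurlyeq0$.

The kernel $k$ is the product of two factors. The one from $G^d$ is $\succcurlyeq0$ and positive on the diagonal. The one from $r_B$ is a product of inner products on $M'$ and $N$. Hence $k$ satisfies the hypotheses of Theorem VI.2. If $d$ is large, then $\lambda_1k-l$ is positive on the diagonal, by Lemma VI.1(c) and compactness.

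So for some $m$ we have $k^m(\lambda_1k-l)\succcurlyeq0$, and $k^m$ is positive definite, which gives $l^m\preccurlyeq Ck^m$. Iterating,
$$l^{m+j}\preccurlyeq C\,k^ml^j\preccurlyeq C\lambda_1^{\,j}\,k^{m+j}\qquad\text{for all }j\ge0.$$
By Lemma VI.3, the conversion on $n_1(m+j)$ copies has cost at most $C\lambda_1^{\,j}$. Thus $W(\rho,\sigma)\le c+4\varepsilon$, and $\varepsilon$ was arbitrary.

The last two statements follow from the compactness of $\mathcal H$ and Lemma II.2. ∎

## VII. The set of quantum conditional entropies

### A. The general form

For an arbitrary state $\rho_{AB}$, let $\rho_\eta=(1-\eta)\rho+\eta1/(|A||B|)$. Depolarisation is conditionally mixing. Hence, for $H\in\mathcal H$, the value $H(\rho_\eta)$ decreases as $\eta\downarrow0$. Denote its limit by $H^+(\rho)$.

**Theorem VII.1 (General form of quantum conditional entropies).** *A function on full-rank states is the restriction of a quantum conditional entropy $\mathbb H$ if and only if it has the form*
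$$\mathbb H(\rho)=\int_{\mathcal H}H(\rho)\,d\mu(H)\tag{12}$$
*for a Radon probability measure $\mu$ on $\mathcal H$. If $\mathbb H$ is upper semicontinuous in each dimension, then $\mathbb H(\rho)=\int H^+(\rho)\,d\mu(H)$ for every state.*

*Proof.* We follow the passage from large samples to barycentres used in [1], [2], [16]. The functions $H\mapsto H(\rho)-H(\sigma)$, for full-rank $\rho$ and $\sigma$, form an additive subgroup of $C(\mathcal H)$. Lemma II.2 and Theorem VI.4 give
$$\mathbb H(\rho)-\mathbb H(\sigma)\le\max_{H\in\mathcal H}\big[H(\rho)-H(\sigma)\big].$$
The left side is therefore a well-defined additive functional on this subgroup, dominated by the maximum. It extends to the rational span, by continuity to its closure, and by Hahn–Banach to $C(\mathcal H)$, always dominated by the maximum. By the Riesz theorem it is integration against a probability measure. Taking $\sigma$ one-dimensional gives (12).

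For the converse, form the Grothendieck group of all states under $\otimes$, modulo local isometries. Call $[\sigma]-[\rho]$ positive if $\rho\otimes\omega\succeq\sigma\otimes\omega$ for some state $\omega$. Every $\omega$ can be prepared and discarded at finite cost, so $[\pi]$ is an order unit.

Suppose this relation holds with $\rho,\sigma$ of full rank. Reusing $\omega$ gives $\rho^{\otimes n}\succeq\sigma^{\otimes n}\otimes\pi^{\otimes j}$ with $j$ independent of $n$. Hence $H(\rho)\le H(\sigma)$ for all $H\in\mathcal H$. So (12) defines a positive additive functional on the subgroup generated by the full-rank states. This subgroup contains the order unit, so the functional extends positively to the whole group [17, Chapter 4]. The extension satisfies Definition I.1.

Finally, monotonicity and upper semicontinuity give $\mathbb H(\rho_\eta)\to\mathbb H(\rho)$. The last claim follows by monotone convergence. ∎

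Equivalently, the quantum conditional entropies of full-rank states are the pointwise limits of finite convex combinations of interpolation entropies. We make no claim about uniqueness of $\mu$.

### B. Conditional entropies in the literature

We show how some known quantities [18] arise. Consider the gauges
$$p_0(P)=\operatorname{Tr}\rho P,\qquad p_\infty(P)=\|P\|,\qquad p_1(P)=\operatorname{Tr}(1\otimes\rho_B)P,\qquad p_2(P)=\|\operatorname{Tr}_AP\|.$$
Here $p_\infty=\|\cdot\|^\uparrow$ and $p_2=\|\cdot\|^\downarrow$, while $p_1=\nu^\downarrow$ for the restriction $\nu$ of $[p_0,p_0]$. Their weights, in the order displayed, are $0,0,1,1$.

The entropies $H^{\rm III}$ of $[p_1,p_1]$ and $[p_2,p_2]$ are the two conditional min-entropies,
$$-\log\|\rho_B^{-1/2}\rho\,\rho_B^{-1/2}\|\qquad\text{and}\qquad-\log\min\{\operatorname{Tr}y:1\otimes y\ge\rho\}.$$
The entropy $H^{\rm I}$ of the restriction of $[p_0,p_1]$ is the sandwiched conditional entropy $2\log\|\rho^{1/2}\rho_B^{1/2}\|_1$ of order $1/2$.

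Next, interpolate $[p_0,p_\infty]=\|\rho^{1/2}\cdot\|_2$ and $[p_\infty,p_1]=\|\cdot\rho_B^{1/2}\|_2$ on arcs of lengths $\alpha$ and $1-\alpha$. The result is $\|\rho^{\alpha/2}X\rho_B^{(1-\alpha)/2}\|_2$. After restriction, $H^{\rm I}$ is the Petz conditional entropy
$$\frac1{1-\alpha}\log\operatorname{Tr}\rho^\alpha\rho_B^{1-\alpha}.$$
Its limit as $\alpha\to1$ is the von Neumann conditional entropy.

Finally, let $\rho$ be a classical distribution $P$. By Lemma III.4 applied to dephasing, all infima may be taken over diagonal matrices. Interpolating $[p_0,p_0]$ and $[p_2,p_2]$ on arcs of lengths $\alpha$ and $1-\alpha$, and restricting, gives
$$\nu_\alpha(b)=\Big(\sum_y|b_y|^{1/\alpha}\,\|P(\cdot,y)\|_\alpha\Big)^\alpha.$$
Now interpolate norms $\nu_{\alpha_i}$ on arcs of lengths $\theta_i$, with the operator norm on the rest of the circle. Put
$$a=\sum_i\theta_i\alpha_i,\qquad w=\sum_i\theta_i(1-\alpha_i),\qquad\tau=w^{-1}\sum_i\theta_i(1-\alpha_i)\delta_{\alpha_i}.$$
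Then $H^{\rm I}=H_{w/a,\tau}$ and $H^{\rm II}=H_{-w/(1-a),\tau}$. Thus the inner average over Rényi orders in (1) is the commutative case of a second round of interpolation, performed on the side information.

## Appendix: Smoothing with constraints

### A. Admissible functions

Let $d$ be a scale-invariant function of positive definite pairs $(X,Y)$, and put $R=\log r+d$. Call $d$ *admissible* on an open set if there $R$ is continuous and locally nondecreasing, and $R\langle z,z\rangle$ is psh in $z$. For $d$ of class $C^2$, this says that
$$\mathcal Q[d]:=D^2R\big((\xi,\zeta),(\xi^\dagger,\zeta^\dagger)\big)+DR(\Xi,Z)\ge0$$
whenever $\Xi\ge\xi^\dagger X^{-1}\xi$ and $Z\ge\zeta Y^{-1}\zeta^\dagger$. Indeed, the Levi form in a direction $(\dot g,\dot v)$ is this expression with $\xi=g^\dagger\dot g$, $\Xi=\dot g^\dagger\dot g$, $\zeta=\dot vv^\dagger$ and $Z=\dot v\dot v^\dagger$.

By homogeneity it suffices to consider *test tuples*, normalised by
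$$\operatorname{Tr}\sigma\xi=\operatorname{Tr}\zeta=0,\qquad\frac{\operatorname{Tr}\sigma\Xi}{\operatorname{Tr}\sigma X}+\frac{\operatorname{Tr}Z}{\operatorname{Tr}Y}=1.$$
Over a compact set of pairs they form a compact set, and on them $\mathcal Q[d]-1$ is linear in $d$. The following facts hold with constants depending only on that compact set.

**(A1)** The admissible functions form a convex set containing $0$. If $\mathcal Q[d]\ge-\eta$, then $d/(1+\eta)$ is admissible.

**(A2)** The inequality $\mathcal Q[d]\ge-1$ at a point bounds the gradient of $d$ there, and bounds its Hessian from below. To see this, take first $\xi=\zeta=0$ and use $DR(X,0)=DR(0,Y)=1$; then take $\xi,\zeta$ Hermitian. Conversely, if $d$ is Lipschitz and semiconvex with constant $\Lambda$, then $d/C(\Lambda)$ is admissible.

**(A3)** Averaging $R(k^\dagger Xk,lYl^\dagger)$ over $k,l$ near the identity, with a smooth density, gives smooth admissible approximations. They converge locally uniformly, and in $C^2$ where $d$ is $C^2$. With (A2), this shows that admissible functions are locally Lipschitz and semiconvex.

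**Proposition A.1.** *Let $d$ and $e$ be admissible on all positive definite pairs in $M'\times M$ and $N'\times N$, respectively. Suppose that*
$$d(1\otimes b,Y)=e(b,\operatorname{Tr}_AY),\qquad d(X,\rho)=0,\qquad e(1,y)=0.$$
*On any compact sets, $(d,e)$ is a uniform limit of real-analytic admissible pairs that satisfy the same identities and have $\mathcal Q>0$. If $B$ and $B'$ are trivial, the Hessians at $(1,\rho)$ can be made to tend to zero.*

### B. Proof of Proposition A.1

We run one argument twice. In the first run $B,B'$ are trivial, and we put $e_k=0$. For the general case, apply the result of the first run to $e$, with $B,B'$ in the roles of $A,A'$. This gives real-analytic $e_k\to e$ with $\mathcal Q[e_k]>0$. They vanish on $\{b=1\}\cup\{y=\rho_B\}$, and their Hessians at $(1,\rho_B)$ tend to zero.

Normalise $\operatorname{Tr}X=|A'||B'|$ and $\operatorname{Tr}Y=1$. Use Euclidean coordinates $x=(b,p,q)$, where
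$$b=\operatorname{Tr}_{A'}X/|A'|,\qquad p=X-1\otimes b,\qquad q=Y-\rho,\qquad q_B=\operatorname{Tr}_Aq.$$
Then $L_1=\{p=0\}$ and $L_2=\{q=0\}$. The convex sets $Q_\kappa=\{X\ge\kappa1,\ Y\ge\kappa\rho\}$ exhaust the domain. Each is preserved by setting $p$ or $q$ to zero.

Fix $Q=Q_\kappa$, $Q'=Q_{\kappa/2}$ and $\Gamma=(L_1\cup L_2)\cap Q$. Put $m_k(x)=e_k(b,q_B)$. Then $m_k\to d$ uniformly on $(L_1\cup L_2)\cap Q'$.

**Step 1: Positivity on the intersection.** We arrange that $\mathcal Q[m_k]>0$ on $L_1\cap L_2\cap Q$. Near $b=1$ this already holds for large $k$, since the gradient vanishes at $(1,\rho)$ and the Hessian there is small.

It also holds at every point of the intersection for tuples with $\operatorname{Tr}_A\zeta=0$. Indeed, $m_k$ vanishes on $\{q_B=0\}$, so for such tuples
$$\mathcal Q[m_k]=\frac{\operatorname{Tr}\sigma\Xi}{\operatorname{Tr}\sigma X}+\big[\operatorname{Tr}Z+De_k(0,\operatorname{Tr}_AZ)\big].$$
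The bracket is positive for $Z\ne0$, because $\mathcal Q[e_k]>0$.

Now add to $e_k$ the analytic function
$$\epsilon\,|b-1|^2\big(\sqrt{|q_B|^2+s^2}-s\big).$$
Uniformly in $s\in(0,1]$, its value and gradient are $O(\epsilon)$ and its Hessian is at least $-O(\epsilon)$. So small $\epsilon=\epsilon_k$ preserves convergence, the identities and $\mathcal Q[e_k]>0$. On the intersection it adds $\epsilon|b-1|^2|\operatorname{Tr}_A\zeta|^2/s$ to $\mathcal Q[m_k]$. By compactness, small $s$ gives the claim.

**Step 2: Normal slopes.** By (A2) and (A3), there is $\Lambda$ such that $d+\Lambda|x|^2$ and all $m_k+\Lambda|x|^2$ are convex on $Q'$, with uniformly bounded slopes. A *normal* at $x_0\in\Gamma$ is a vector $n$ orthogonal to each $L_i$ that contains $x_0$. Call it *$\eta$-good* if
$$m_k(x_0)+\langle\nabla m_k(x_0)+n,\,x-x_0\rangle-\Lambda|x-x_0|^2<d(x)+\eta\qquad\text{for all }x\in Q'.\tag{13}$$
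This condition is convex in $n$ and open in $(x_0,n)$. We claim:

- for every $\eta'>0$ and all large $k$, every point of $\Gamma$ has an $\eta'$-good normal;
- for every $\eta>0$ there is $\kappa_1>0$ such that, for large $k$, the normal $0$ is $\eta$-good wherever $|p|+|q|\le2\kappa_1$.

To prove this, take any sequence $k\to\infty$ with points $x_k\to x_0$ in one $L_i$ and $\nabla m_k(x_k)\to\ell$. Then $\ell$ is a subgradient at $x_0$ of the convex function $d+\Lambda|\cdot-x_0|^2$ restricted to $L_i$. By Hahn–Banach, adding a vector orthogonal to $L_i$ makes it a subgradient on all of $Q'$.

If $x_0\in L_1\cap L_2$, no vector needs to be added. Indeed, extend from $L_1$. Both $\ell$ and the extension vanish along $L_2$, since $d=m_k=0$ there. They agree along $L_1$, so they are equal. Both claims now follow by contradiction.

Fix a small $\eta$ and its $\kappa_1$, with $\eta'=\kappa_1^2/2<\eta$. Take $k$ so large that both claims hold and $|m_k-d|\le\eta'$ on $\Gamma$. A partition of unity gives smooth fields of $\eta'$-good normals on the parts of $\Gamma$ with $|p|+|q|\ge\kappa_1$. Multiply them by a cutoff that is $0$ for $|p|+|q|\le\kappa_1$ and $1$ for $|p|+|q|\ge2\kappa_1$. Call the resulting fields $n_1(b,q)$ on $L_1$ and $n_2(b,p)$ on $L_2$, and define
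$$m=m_k+\langle n_1(b,q),p\rangle+\langle n_2(b,p),q\rangle+A_0|p|^2|q|^2,$$
with $A_0$ chosen below. This smooth function equals $m_k$ on $L_1\cup L_2$. On $\Gamma$, its gradient is $\nabla m_k$ plus an $\eta$-good normal. In particular it is bounded independently of $\eta$.

Moreover, for $x,x_0\in\Gamma$,
$$m(x_0)+\langle\nabla m(x_0),x-x_0\rangle-(\Lambda+1)|x-x_0|^2\le m(x).\tag{14}$$
If both points lie in the same $L_i$, this is the semiconvexity of $m_k$. Otherwise, the normal at $x_0$ is a convex combination of $0$ and an $\eta'$-good normal. For $0$, use semiconvexity again. The $\eta'$-good normal occurs only when $|x-x_0|^2\ge\kappa_1^2=2\eta'$, and then (13) applies.

**Step 3: Positivity on the two subspaces.** Let $R_m=\log r+m$. Apply (13) at the point $(X-\sqrt\eta\,\Xi,\ Y-\sqrt\eta\,Z)$ and use that $\log r+d$ is nondecreasing. This gives
$$DR_m(\Xi,Z)\ge-C\sqrt\eta\quad\text{on }\Gamma,\text{ for bounded }\Xi,Z\ge0.\tag{15}$$

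On $L_2$, a tuple with $\zeta=0$ has
$$\mathcal Q[m]=\operatorname{Tr}\sigma\Xi/\operatorname{Tr}\sigma X+DR_m(0,Z).$$
On $L_1$, take a tuple with $\xi=1\otimes\xi_0$. Then $\mathcal Q[m]$ is the sum of $DR_m(\Xi-\xi^\dagger X^{-1}\xi,0)$ and the form $\mathcal Q[e_k]$ evaluated at
$$(\xi_0,\ \xi_0^\dagger b^{-1}\xi_0,\ \operatorname{Tr}_A\zeta,\ \operatorname{Tr}_AZ).$$
The latter is nonnegative, since the partial trace is CP. So (15) gives $\mathcal Q[m]\ge-C\sqrt\eta$ for both kinds of tangent tuples.

The term $A_0|p|^2|q|^2$ adds a nonnegative amount to $\mathcal Q$ on $\Gamma$. This amount is positive for all non-tangent tuples away from the intersection. On the intersection, $\mathcal Q[m]>0$ by Step 1. By compactness, a large $A_0$ gives $\mathcal Q[m]\ge-2C\sqrt\eta$ on all of $\Gamma$. By (A2), the Hessian of $m$ on $\Gamma$ is then bounded below independently of $\eta$.

**Step 4: Gluing and averaging.** There are a constant $\Lambda'\ge\Lambda+2$, independent of $\eta$, and an arbitrarily thin compact neighbourhood $O$ of $\Gamma$ with the following property. For $x_0\in O$, the paraboloid
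$$P_{x_0}(x)=m(x_0)+\langle\nabla m(x_0),x-x_0\rangle-\Lambda'|x-x_0|^2$$
is at most $m$ on $O$ and at most $d+\eta-|x-x_0|^2$ on $Q'$. The first bound follows from the Hessian bound for nearby points, and from (14) and continuity for the others. The second follows from (13).

Put
$$d_\eta=\max\Big\{d-2\eta,\ \max_{x_0\in O}P_{x_0}\Big\}.$$
This function is within $2\eta$ of $d$, and it is Lipschitz and semiconvex uniformly in $\eta$. It equals $m$ near $\Gamma$. It equals $d-2\eta$ at distance greater than $2\sqrt\eta$ from $\Gamma$. Hence, on the interior of $Q$, the function $d_\eta/C$ is admissible everywhere. The function $d_\eta/(1+C\sqrt\eta)$ is admissible outside a shell $\{s'\le\operatorname{dist}(x,\Gamma)\le2\sqrt\eta\}$ with $s'>0$.

Choose $\eta_1\gg\dots\gg\eta_J$ with disjoint shells. By (A1),
$$\bar d=\frac{d_{\eta_1}+\dots+d_{\eta_J}}{J(1+C\sqrt{\eta_1})+C}$$
is admissible. It is close to $d$ if $J$ is large and $\eta_1$ is small. It is smooth near $\Gamma$ and vanishes on $L_2$. On $L_1$ it equals $\bar e(b,q_B)$, where $\bar e$ is the same combination of the analytic functions $e_k$.

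**Step 5: Analytic approximation.** Smooth $\bar d$ by (A3), and approximate the result in $C^2(Q_{2\kappa})$ by a polynomial $g$. Then $g$ is $C^2$-close to $\bar d$ on $\Gamma\cap Q_{2\kappa}$. Put $e'=(1-\epsilon)\bar e$ and
$$d'=(1-\epsilon)\big[g(b,p,q)-g(b,0,q)-g(b,p,0)+g(b,0,0)+\bar e(b,q_B)\big].$$
The identities hold exactly. The bracket is $C^2$-close to a smooth admissible function, so $\mathcal Q[d']>0$ once the approximations are fine compared with $\epsilon$.

In the first run, each $m$ equals $A_0|p|^2|q|^2$ near $(1,\rho)$. So the Hessian of $d'$ at that point can be made arbitrarily small. ∎

### C. Proof of Lemma V.1

Put $d=u-\log r$ and $e=u_B-\log r_B$. On positive definite pairs, $u$ is finite, nondecreasing and logarithmically homogeneous, and hence continuous. By Lemma IV.1(b),
$$u\langle z,z\rangle=\sup_{z'}\big[2u\langle z,z'\rangle-u\langle z',z'\rangle\big],$$
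so this function is psh in $z$. Thus $d$ is admissible, and so is $e$. They satisfy the required identities by Lemma IV.1(c).

Take approximations $d',e'$ from Proposition A.1. Define $a,a_B$ by (6), with $d',e'$ in place of $u,u_B$. The dilations keep fixed real neighbourhoods of $K$ and $K_B$ inside fixed compact sets of positive definite pairs. So the approximation and the identities carry over, and (A2) gives the derivative bounds.

Finally, the Levi form of $z\mapsto(\log r+d')(S_\eta(g^\dagger g),T_\eta(vv^\dagger))$ is $\mathcal Q[d']$ evaluated at
$$\xi=S_\eta(g^\dagger\dot g),\qquad\Xi=S_\eta(\dot g^\dagger\dot g),\qquad\zeta=T_\eta(\dot vv^\dagger),\qquad Z=T_\eta(\dot v\dot v^\dagger).$$
These satisfy the two operator inequalities because $S_\eta$ and $T_\eta$ are CP. The Levi form is therefore nonnegative on all of $\mathcal Z$. ∎
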